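\documentclass{amsart}
\usepackage{amssymb}

\def\bD{\mathbf{D}}\def\bE{\mathbf{E}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}\def\bZ{\mathbf{Z}}\def\bfe{\mathbf{e}}
\def\fH{\mathfrak{H}}\def\fS{\mathfrak{S}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\de{\delta}\def\eps{\varepsilon}
\def\si{\sigma}\def\om{\omega}\def\d{\partial}\def\hb{\hbar}
\def\Dt{\Delta t}\def\wR{\widetilde R}\def\la{\langle}\def\ra{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Op}{\operatorname{OP}^W_\hbar}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

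\title[A Single Run of the Quantum Random Batch Method]{Sharp Error Estimates for a Single Run\\ of the Quantum Random Batch Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random batch method, $N$ quantum particles are split at random into groups of size $p$ at intervals of length $\Dt$, and interact only within their group. Golse, Jin and Paul estimated, in a weak norm, the error on the one-particle density operator averaged over all choices of the groups. We prove that no averaging is needed for identical particles: a single run has weak error $O(\Dt/p)$, uniformly in $N$ and in the Planck constant $\hb$. For semiclassically regular mixed states, a single run is first order accurate in trace norm, again uniformly in $N$ and $\hb$. If the Fourier transform of the potential has only $2+\a$ moments, with $0\le\a\le1$, the weak error is $O((\Dt/p)^{(1+\a)/2})$. We show that this rate is optimal for all $\a$, $N$ and $p$.
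\end{abstract}

\keywords{Random batch method, Von Neumann equation, Semiclassical estimates, Trace norm, Concentration inequalities}
\subjclass{82C10, 82C22, 65M75, 81Q20}

\maketitle

\section{Introduction}

Let $V$ be a bounded, even, real-valued potential on $\bR^d$. To each real symmetric $N\times N$ matrix $c$ with zero diagonal, associate the Hamiltonian
\be\lb{Ham}
\cH[c]:=\sum_{m=1}^N-\tfrac12\hb^2\Delta_{x_m}+\sum_{1\le m<n\le N}c_{mn}V(x_m-x_n)\,.
\ee
A system of $N$ identical particles in the mean-field scaling is governed by $\cH[\bar c]$, where $\bar c_{mn}:=\frac1{N-1}$ for $m\ne n$. One evaluation of its potential energy costs $O(N^2)$ operations.

The Random Batch Method (RBM) of Jin, Li and Liu \cite{JLL1} lowers this cost to $O(pN)$. Let $p$ be a divisor of $N$ with $2\le p<N$. By a \emph{partition} we always mean a partition $P$ of $\{1,\ldots,N\}$ into batches of $p$ elements, and we set
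$$
c^P_{mn}:=\begin{cases}\frac1{p-1}&\text{if $m\ne n$ belong to the same batch of $P$,}\\0&\text{otherwise.}\end{cases}
$$
Fix a partition $P_0$ and a time step $\Dt>0$. Draw independent uniform permutations $\si_1,\si_2,\ldots\in\fS_N$, and put $P_j:=\si_jP_0$. The RBM replaces $\cH[\bar c]$ with
\be\lb{RBHam}
\cH[c(t)]\,,\qquad\text{where }c(t):=c^{P_j}\text{ for }(j-1)\Dt\le t<j\Dt\,.
\ee
A \emph{run} of the method is one realization of the sequence $(P_j)$.

For $p=2$, Golse, Jin and Paul \cite{GJP} compared the exact one-particle density operator with the \emph{expectation} of its random batch analogue. Their bound is of order $\Dt$ in a negative Sobolev type norm, and involves neither $N$ nor $\hb$. Keeping this uniformity, we address four questions.

(a) How accurate is a single run?

(b) How does the error depend on the batch size $p$?

(c) Can the weak norm be replaced with the trace norm?

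(d) How much regularity of $V$ is needed?

Question (a) matters because each run requires solving an $N$-body Schr\"odinger equation. The random force displaces each particle by an amount of order $\sqrt{\Dt}$, so that one might expect a single run to be of order $1/2$ only. This is what happens for general initial data. For identical particles, however, we show that a single run has error $O(\Dt/p)$, for every $N$, and that this is optimal. The answer to (c) is yes, even for a single run, provided that the initial state is semiclassically regular; without regularity it is no. As for (d), we find the optimal rate for potentials with between two and three derivatives. First order convergence requires three derivatives, one more than assumed in the preprint version of \cite{GJP}: see section \ref{SS-Correction}. The precise statements are in the next section.

To our knowledge, the estimate of \cite{GJP}, also reported in the survey \cite{JinLi}, is the only one available for \eqref{RBHam} that is uniform in $N$ and $\hb$. More is known for classical particles. The error on trajectories is $O((\Dt/(p-1)+\Dt^2)^{1/2})$, and the error on expected values is $O(\Dt)$ for forces with four bounded derivatives \cite{JLL1,JLL2}. For particles driven by Brownian noise, relative entropy estimates with respect to the mean-field limit are proved in \cite{HJL,LWJ}; the latter paper obtains the rate $k/N+\sqrt k\,\Dt$ in total variation for $k$-particle marginals. These first order results concern laws averaged over the batches, and the entropy estimates rely on diffusion, which is absent here.

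Single realizations of randomized quantum evolutions were studied by Chen, Huang, Kueng and Tropp \cite{CHKT}. They split the error into a bias of order $1$ and a martingale of order $1/2$, with constants depending on the size of the Hamiltonian. We use the same splitting, together with the idea from \cite{GJP} of measuring observables by sums of commutators with positions and momenta. (Propagation of such commutator bounds goes back to \cite{BPS,GP}.) We also compare partitions differing by an exchange of two labels, as is done in \cite{LWJ}, and we reveal permutations one value at a time, following Maurey \cite{Maurey}. The main new observation is that, for identical particles, each martingale increment is itself the fluctuation of another observable. The martingale inequality can then be applied twice, which doubles the order.

\section{Mathematical Setting and Main Results}

Throughout, $0<\hb\le1$, $\fH:=L^2(\bR^d)$ and $\fH_N:=\fH^{\otimes N}$. The operator, trace and Hilbert--Schmidt norms are denoted $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For a random variable $Y$ we write $\|Y\|_{L^q(\bP)}:=(\bE|Y|^q)^{1/q}$. Given a density operator $R^{in}$ on $\fH_N$, let $R$ and $\wR$ solve
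\be\lb{vN}
i\hb\d_tR=[\cH[\bar c],R]\,,\qquad i\hb\d_t\wR=[\cH[c(t)],\wR]\,,\qquad R(0)=\wR(0)=R^{in}\,.
\ee

For $\pi\in\fS_N$, let $\Pi_\pi$ be the conjugation by the unitary operator which gives the label $\pi(m)$ to the $m$th particle. An operator $S$ is \emph{symmetric} if $\Pi_\pi S=S$ for all $\pi$. Every state of identical particles, bosons or fermions in particular, is symmetric. For any trace-class $S$, we denote by $S_{:k}$ the partial trace of $\frac1{N!}\sum_\pi\Pi_\pi S$ over the last $N-k$ particles. Thus $\wR_{:1}(t)$ is the mean of the $N$ one-particle marginals of $\wR(t)$, as in \cite{GJP}. It is a random operator.

Regularity of functions on $\bR^d$ is measured by
$$
[g]_s:=\int_{\bR^d}(1+|\om|)^s|\hat g|(d\om)\,,\qquad\text{where }g(x)=\int_{\bR^d}e^{i\om\cdot x}\hat g(d\om)
$$
and $\hat g$ is a finite complex measure.

To measure regularity of operators, set $\xi_m^\mu:=-i\hb\d_{x_m^\mu}$, and let $I_N$ be the set of the $2dN$ operators $x_m^\mu,\xi_m^\mu$. Define, in the sense of distribution kernels,
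$$
D_{x_m^\mu}S:=\tfrac i\hb[\xi_m^\mu,S]\,,\quad D_{\xi_m^\mu}S:=-\tfrac i\hb[x_m^\mu,S]\,,\quad Q_aS:=\tfrac12(aS+Sa)\text{ for }a\in I_N\,.
$$
The Wigner function of an operator $S$ on $\fH$ with kernel $s$ is
$$
W_\hb[S](x,\xi):=\tfrac1{(2\pi)^d}\int_{\bR^d}s(x+\tfrac12\hb y,x-\tfrac12\hb y)e^{-i\xi\cdot y}dy\,,
$$
and the Weyl quantization satisfies $\Tr(S\Op[\varphi])=\int\varphi W_\hb[S]dxd\xi$; the same definitions apply on $\fH_N$. On Wigner functions, $D_a$ is the derivative in the variable $a$, and $Q_a$ is the multiplication by that variable. In particular the $D_a$ commute with each other.

For a bounded operator $A$ on $\fH$, set
$$
|A|_\hb:=\sum_{a\in I_1}\|D_aA\|+\sum_{a,b\in I_1}\|D_aD_bA\|\,.
$$
Up to constants depending on $d$, the operators with $|A|_\hb\le1$ are the test operators defining the metric $d_\hb$ of \cite{GJP}. By Proposition 4.2 there, this metric controls the norm $|||\cdot|||_{-[d/2]-3}$ of the difference of Wigner functions. Here $|||f|||_{-M}$ is the supremum of $|\int f\varphi|$ over compactly supported $\varphi$ such that $|\d_x^\b\d_\xi^{\b'}\varphi|\le1$ whenever $|\b|,|\b'|\le M$ and $|\b|+|\b'|>0$.

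\begin{Thm}\lb{T-Main}
Let $0\le\a\le1$ and $T>0$, and let $V$ be real and even with $[V]_{2+\a}<\infty$. There is a constant $C$, depending only on $d$, $T$ and an upper bound for $[V]_{2+\a}$, such that the following holds for all $t\in[0,T]$, all $q\ge2$ and all bounded $A$ with $|A|_\hb\le1$.

\noindent(i) For every density operator $R^{in}$,
$$
\big|\Tr\big((\bE\wR_{:1}(t)-R_{:1}(t))A\big)\big|\le C\Big(\frac{\Dt}p\Big)^{\frac{1+\a}2}\,.
$$
(ii) For every symmetric density operator $R^{in}$,
$$
\big\|\Tr\big((\wR_{:1}(t)-R_{:1}(t))A\big)\big\|_{L^q(\bP)}\le Cq^{3/2}\Big(\frac{\Dt}p\Big)^{\frac{1+\a}2}\,.
$$
(iii) If $R^{in}$ is symmetric and $\a=1$, then
$$
\big\|\Tr\big((\wR_{:1}(t)-\bE\wR_{:1}(t))A\big)\big\|_{L^q(\bP)}\le Cq^{3/2}\frac{\Dt}{\sqrt{pN}}\,.
$$
\end{Thm}

By Markov's inequality, the error of one run exceeds $e$ times the bound in (ii) with probability at most $e^{-q}$. The estimate of \cite{GJP} corresponds to the case $p=2$, $\a=1$ of (i).

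Our second theorem involves norms of the initial state. Let $\bZ$ be one of the three sets $\bD:=\{D_a\}_{a\in I_N}$, $\bQ:=\{Q_a\}_{a\in I_N}$ and $\bD\cup\bQ$. For each integer $l\ge0$, set
\be\lb{DefNorm}
\|S\|_{\bZ,l}:=\max\{\|Z_1\cdots Z_jS\|_1\,:\,0\le j\le l\,,\ Z_1,\ldots,Z_j\in\bZ\}\,.
\ee
Since this is a maximum and not a sum, these norms are bounded uniformly in $N$ and $\hb$ for natural initial data, such as tensor powers of T\"oplitz operators with Schwartz symbol (see section \ref{SS-Data}).

\begin{Thm}\lb{T-Trace}
Let $V$ be real and even, let $0\le t\le T$ and $q\ge2$, and let $R^{in}$ be a density operator. In each statement, $C$ depends only on $d$, $T$ and the norm of $V$ assumed to be finite.

\noindent(i) If $[V]_5<\infty$, then for $1\le k\le N$,
$$
\|\bE\wR_{:k}(t)-R_{:k}(t)\|_1\le Ck^2\frac{\Dt}p\|R^{in}\|_{\bD,2}\,.
$$
(ii) If $[V]_{3d+6}<\infty$ and $R^{in}$ is symmetric, then
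$$
\Big(\bE\|\wR_{:1}(t)-R_{:1}(t)\|_1^q\Big)^{1/q}\le C\Dt\Big(\frac1p+\frac q{\sqrt N}\Big)\|R^{in}\|_{\bD\cup\bQ,3d+3}\,.
$$
(iii) If $[V]_{d+5}<\infty$ and $R^{in}$ is symmetric, then
$$
\Big(\bE|||W_\hb[\wR_{:1}(t)]-W_\hb[R_{:1}(t)]|||_{-[d/2]-3}^q\Big)^{1/q}\le C\Dt\Big(\frac1p+\frac q{\sqrt N}\Big)\|R^{in}\|_{\bQ,d+2}\,.
$$
\end{Thm}

Statement (iii) takes the expectation out of the norm used in \cite{GJP}. It requires moments of the initial state, but no regularity.

The last theorem shows that the rate in Theorem \ref{T-Main} (i)--(ii) is optimal, that symmetry cannot be dropped, and that uniform convergence in trace norm fails for general data. Recall that $|\Op[\varphi]|_\hb$ is bounded uniformly in $\hb$ for $\varphi\in C_c^\infty(\bR^{2d})$, by the Calder\'on--Vaillancourt theorem.

\begin{Thm}\lb{T-Sharp}
There are $c_0,C_0>0$ and $\varphi\in C^\infty_c(\bR^{2d})$, depending only on $d$, for which the error $\rho:=\wR_{:1}(\frac12)-R_{:1}(\frac12)$ has the following properties.

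\noindent(i) Let $\a\in[0,1]$, $N$ and $p$ be given. For each small enough $\Dt$, there are a real even $V\in C_c^\infty(\bR^d)$ with $[V]_{2+\a}\le C_0$ and symmetric density operators $R^{in}_\hb$ such that
$$
\lim_{\hb\to0}|\bE\Tr(\rho\Op[\varphi])|\ge c_0\Big(\frac{\Dt}p\Big)^{\frac{1+\a}2}\,.
$$
(ii) Let $N=4$ and $p=2$. There are a real even $V\in C_c^\infty(\bR^d)$ and nonsymmetric density operators $R^{in}_\hb$, independent of $\Dt$, such that for $\Dt\le\frac14$
$$
\lim_{\hb\to0}\|\Tr(\rho\Op[\varphi])\|_{L^2(\bP)}\ge c_0\sqrt{\Dt}\,.
$$
(iii) For the same $N,p,V$, there are symmetric density operators $R^{in}_\hb$ such that
$$
\lim_{\Dt\to0}\liminf_{\hb\to0}\|\bE\rho\|_1=2\,.
$$
\end{Thm}

\section{Proof of Theorems \ref{T-Main} and \ref{T-Trace}}

Both theorems follow from one estimate on $N$-body observables, Proposition \ref{P-Core}. We state it in the first step and prove it in the next six. The last step consists in choosing the observable.

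\subsection{Reducing to an estimate on observables}

Let $\cS$ be the space of operators on $\fH_N$ with kernel in the Schwartz class. It suffices to prove both theorems when $\hat V$ has compact support and $R^{in}\in\cS$ satisfies $\|R^{in}\|_1\le1$.

Indeed, fix $N,p,\hb,\Dt$, so that only finitely many runs are possible on $[0,T]$. Restricting $\hat V$ to a large centered ball gives a uniform approximation of $V$, and does not increase $[V]_s$. Next, replace $R^{in}$ with $K_\eps R^{in}K_\eps^*\in\cS$, where
$$
K_\eps:=e^{-\eps^2\sum_m|\xi_m|^2}e^{-\eps^2\sum_m|x_m|^2}\,.
$$
This preserves symmetry, and converges in trace norm as $\eps\to0$. By Fourier inversion, the map $S\mapsto K_\eps SK_\eps^*$ is a Gaussian average of maps $\cT:S\mapsto USU'$, where $U,U'$ are phase space translations of size $O(\eps)$. These maps are isometries for the trace norm, and for $Z\in\bD\cup\bQ$ one has $Z\cT=\cT(Z+\lambda)$ with a scalar $\lambda=O(\eps)$, linear in the Gaussian variables. Hence
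$$
\limsup_{\eps\to0}\|K_\eps R^{in}K_\eps^*\|_{\bZ,l}\le\|R^{in}\|_{\bZ,l}\,.
$$
Under both approximations, $R(t)$ and $\wR(t)$ converge in trace norm. All the left hand sides in Theorems \ref{T-Main} and \ref{T-Trace} are lower semicontinuous for this convergence, which proves the claim.

From now on we make these assumptions. All derivatives of $V$ are then bounded, so that the dynamics preserve $\cS$, and the computations below take place in $\cS$.

Fix $\bZ$ and $l$. An \emph{observable} is a linear functional $B$ on $\cS$ such that
$$
\|B\|_*:=\sup\{|B(S)|\,:\,S\in\cS\,,\ \|S\|_{\bZ,l}\le1\}<\infty\,.
$$
We write $BS$ for $B(S)$, and $B\cT$ for the composition of $B$ with a map $\cT:\cS\to\cS$. We call $B$ symmetric if $B\Pi_\pi=B$ for all $\pi$. Set
$$
|B|_1:=\sum_{a\in I_N}\|BD_a\|_*\,,\qquad|B|_2:=\sum_{a\in I_N}\big(\|BD_a\|_*+|BD_a|_1\big)\,.
$$
These three quantities are unchanged when $B$ is replaced with $B\Pi_\pi$. For $l=0$, the last two play the role of $M_1$ and $M_2$ in \cite{GJP}. Until the end of section \ref{SS-Sym}, the letter $C$ denotes constants depending only on $d,l,T$ and an upper bound for $[V]_{l+2}$.

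\begin{Prop}\lb{P-Core}
Let $B$ be a symmetric observable with
$$
K_B:=|B|_2+[V]_{l+3}|B|_1<\infty\,.
$$
Then, for all $R^{in}\in\cS$ and $t\in[0,T]$,
\be\lb{Bias}
|B(\bE\wR(t)-R(t))|\le CK_B\frac{\Dt}p\|R^{in}\|_{\bZ,l}\,.
\ee
If $R^{in}$ is symmetric and $q\ge2$, then
\be\lb{Fluct}
\|B(\wR(t)-\bE\wR(t))\|_{L^q(\bP)}\le CK_B\frac{\g q\Dt}{\sqrt N}\|R^{in}\|_{\bZ,l}\,,
\ee
where $\g:=\sqrt{q/p}$ if $l=0$, and $\g:=1$ if $l\ge1$.
\end{Prop}

By linearity, we assume in the proof that $\|R^{in}\|_{\bZ,l}=1$.

\subsection{Semiclassical form of the interaction}

For a real symmetric matrix $e$ with zero diagonal, set
$$
\cL[e]S:=-\tfrac i\hb[\cH[e],S]\,,\qquad\cV[e]S:=-\tfrac i\hb\sum_{m<n}e_{mn}[V(x_m-x_n),S]\,.
$$
For $m\ne n$, $\om\in\bR^d$ and $\theta\in[0,1]$, let
$$
\cT_{mn}^{\om,\theta}S:=e^{i\theta\om\cdot(x_m-x_n)}Se^{i(1-\theta)\om\cdot(x_m-x_n)}\,,\qquad\cM_{mn}[g]:=\int_{\bR^d}\int_0^1\cT^{\om,\theta}_{mn}d\theta\,\hat g(d\om)\,.
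$$
On kernels $s(X,Y)$, the map $D_{\xi_m^\mu}$ is the multiplication by $-\frac i\hb(x_m^\mu-y_m^\mu)$, and $\cM_{mn}[g]$ is the multiplication by
$$
\int_0^1g\big(\theta(x_m-x_n)+(1-\theta)(y_m-y_n)\big)d\theta\,.
$$
These maps commute, and the fundamental theorem of calculus gives
\be\lb{Chain}
-\tfrac i\hb[g(x_m-x_n),S]=\sum_{\mu=1}^d(D_{\xi_m^\mu}-D_{\xi_n^\mu})\cM_{mn}[\d_\mu g]S\,.
\ee
This is an exact form of Lemma 3.1 in \cite{GJP}. Since $\nabla V$ is odd, it follows that
\be\lb{DivForm}
\cV[e]=\sum_{m\ne n}\sum_{\mu=1}^de_{mn}D_{\xi_m^\mu}\cM_{mn}[\d_\mu V]\,.
\ee
A direct computation, with \eqref{Chain} for the second identity, yields
\be\lb{CommD}
[D_{\xi_m^\nu},\cL[e]]=-D_{x_m^\nu}\,,\quad[D_{x_m^\nu},\cL[e]]=\sum_{n\ne m}\sum_\mu e_{mn}(D_{\xi_m^\mu}-D_{\xi_n^\mu})\cM_{mn}[\d_\mu\d_\nu V]\,,
\ee
and
\be\lb{CommQ}
\begin{gathered}
{}[Q_{x_m^\nu},\cL[e]]=Q_{\xi_m^\nu}\,,\\
[Q_{\xi_m^\nu},\cL[e]]S=-\tfrac12\sum_{n\ne m}e_{mn}\big(\d_\nu V(x_m-x_n)S+S\d_\nu V(x_m-x_n)\big)\,.
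\end{gathered}
\ee

For $Z\in\bD\cup\bQ$ one has $Z\cT^{\om,\theta}_{mn}=\cT_{mn}^{\om,\theta}(Z+\lambda)$, where $\lambda$ is $0$, $\pm i\om^\nu$ or $\pm\hb(\theta-\frac12)\om^\nu$. Therefore
\be\lb{MState}
\|\cT^{\om,\theta}_{mn}S\|_{\bZ,j}\le(1+|\om|)^j\|S\|_{\bZ,j}\,,\qquad\|\cM_{mn}[g]S\|_{\bZ,j}\le[g]_j\|S\|_{\bZ,j}\,.
\ee
Moreover $[D_a,\cM_{mn}[g]]=\pm\cM_{mn}[\d_\nu g]$ if $a=x_m^\nu$ or $a=x_n^\nu$, and this commutator vanishes for all other $a$. Hence, for each observable $F$,
\be\lb{MObs}
\|F\cM_{mn}[g]\|_*\le[g]_l\|F\|_*\,,\qquad|F\cM_{mn}[g]|_1\le[g]_l|F|_1+2d[g]_{l+1}\|F\|_*\,.
\ee
Inserting these bounds in \eqref{DivForm}, we obtain
\begin{align}
\|F\cV[e]\|_*&\le[V]_{l+1}|F|_1\max_m\sum_n|e_{mn}|\,,\lb{V0}\\
|F\cV[e]|_1&\le2d[V]_{l+2}\sum_{m,n}|e_{mn}|\sum_\mu\big(\|FD_{\xi_m^\mu}\|_*+|FD_{\xi_m^\mu}|_1\big)\,.\lb{V1}
\end{align}

\subsection{Propagating semiclassical regularity}

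A \emph{schedule} is a piecewise constant function $s\mapsto c(s)$ whose values are symmetric matrices with nonnegative entries, zero diagonal and row sums equal to $1$. Both dynamics in \eqref{vN} are given by schedules.

\begin{Lem}\lb{L-Prop}
Let $\cU(t,s)$ be the propagator of $\d_tS=\cL[c(t)]S$ for some schedule. For $0\le s\le t\le T$, each $S\in\cS$ and each observable $F$,
\begin{gather*}
\|\cU(t,s)S\|_{\bZ,l}\le C\|S\|_{\bZ,l}\,,\qquad\|F\cU(t,s)\|_*\le C\|F\|_*\,,\\
|F\cU(t,s)|_1\le C|F|_1\,,\qquad|F\cU(t,s)|_2\le C(|F|_2+[V]_{l+3}|F|_1)\,.
\end{gather*}
\end{Lem}

\begin{proof}
Write $\cL_r:=\cL[c(r)]$. For $Z\in\bD\cup\bQ$, one has
\be\lb{DuhZ}
Z\cU(t,s)=\cU(t,s)Z+\int_s^t\cU(t,r)[Z,\cL_r]\cU(r,s)dr\,.
\ee
The propagator preserves $\|\cdot\|_{\bZ,0}$, which is the trace norm. Suppose it is bounded by $C$ for $\|\cdot\|_{\bZ,j}$, with $j<l$. By \eqref{CommD}--\eqref{MState} and the condition on row sums,
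$$
\|[Z,\cL_r]S\|_{\bZ,j}\le(1+2d[V]_{j+2})\|S\|_{\bZ,j+1}\qquad\text{for all }Z\in\bZ\,.
$$
Since $\|S\|_{\bZ,j+1}=\max(\|S\|_1,\max_{Z\in\bZ}\|ZS\|_{\bZ,j})$, formula \eqref{DuhZ} and Gronwall's lemma give the bound for $\|\cdot\|_{\bZ,j+1}$. This proves the first inequality, and the second follows by duality.

Set $F(s):=F\cU(t,s)$ and let $j\in\{1,2\}$. If $|F|_j<\infty$, then $|F(s)|_j$ is bounded on $[0,t]$ by some constant depending on $N$, $\hb$ and $V$. Indeed, right composition with $\cV[c]$ is bounded for the norm $\|\cdot\|_*+|\cdot|_j$, since $\cV[c]$ is a superposition of the maps $\cT^{\om,0}_{mn}$ and $\cT^{\om,1}_{mn}$. The same is true of the free propagator, because
$$
e^{r\cL[0]}D_{x_m^\mu}=D_{x_m^\mu}e^{r\cL[0]}\,,\qquad e^{r\cL[0]}D_{\xi_m^\mu}=(D_{\xi_m^\mu}+rD_{x_m^\mu})e^{r\cL[0]}\,.
$$
Thus the Dyson series converges in that norm, and Gronwall's lemma may be used.

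By \eqref{DuhZ},
\be\lb{DuhF}
F(s)D_a=FD_a\,\cU(t,s)-\int_s^tF(r)[D_a,\cL_r]\cU(r,s)dr\,.
\ee
The rows and columns of $c(r)$ sum to $1$, so that \eqref{CommD} and \eqref{MObs} give, for each observable $G$,
\begin{align}
\sum_a\|G[D_a,\cL_r]\|_*&\le(1+2d[V]_{l+2})|G|_1\,,\lb{Sum0}\\
\sum_a|G[D_a,\cL_r]|_1&\le(1+2d[V]_{l+2})|G|_2+4d^2[V]_{l+3}|G|_1\,.\lb{Sum1}
\end{align}
Take the norm $\|\cdot\|_*$ in \eqref{DuhF} and sum over $a$. By \eqref{Sum0} and Gronwall's lemma, $|F(s)|_1\le C|F|_1$. Right composition with the propagator is therefore bounded by $C$ for $\|\cdot\|_*+|\cdot|_1$. Taking this norm in \eqref{DuhF} and using \eqref{Sum0}--\eqref{Sum1}, we find
$$
|F(s)|_2\le C|F|_2+C\int_s^t\big(|F(r)|_2+[V]_{l+3}|F|_1\big)dr\,.
$$
One more application of Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Exchanging two labels}

Let $J:=\lceil t/\Dt\rceil$, $t_j:=\min(j\Dt,t)$ and $\tau_j:=t_j-t_{j-1}$, so that
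\be\lb{SumTau}
\sum_{j=1}^J\tau_j^2\le T\Dt\,.
\ee
Set
$$
\cU_P(s):=e^{s\cL[c^P]}\,,\qquad\bar\cU(s):=e^{s\cL[\bar c]}\,,\qquad\cG_j:=\bE\,\cU_{P_j}(\tau_j)\,,\qquad B_j:=B\cG_J\cdots\cG_{j+1}\,,
$$
with $B_J=B$. Then $\wR(t_j)=\cU_{P_j}(\tau_j)\wR(t_{j-1})$ and, by independence, $\bE\wR(t_j)=\cG_j\cdots\cG_1R^{in}$. Relabeling the particles shows that
\be\lb{Equiv}
\cU_{\pi P}(s)=\Pi_\pi\,\cU_P(s)\Pi_\pi^{-1}\,.
\ee
Hence $\cG_j$ commutes with every $\Pi_\pi$, and $B_j$ is symmetric.

The next lemma is used for both the bias and the fluctuations.

\begin{Lem}\lb{L-Swap}
Let $P$ be a partition, and let $P'=(n\,n')P$ be its image under a transposition. For $1\le j\le J$ and $0\le s\le\tau_j$,
$$
|B_j\cU_P(s)-B_j\cU_{P'}(s)|_1\le CK_B\frac sN\,.
$$
\end{Lem}

\begin{proof}
Set $F_r:=B_j\cU_P(r)$. Duhamel's formula reads
$$
B_j\cU_P(s)-B_j\cU_{P'}(s)=\int_0^sF_r\cV[c^P-c^{P'}]\,\cU_{P'}(s-r)dr\,.
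$$
The observable $F_r$ is an average of observables $B\cU(t,t_j-r)$ over schedules, so that $|F_r|_2\le CK_B$ by Lemma \ref{L-Prop}. By \eqref{Equiv}, $F_r\Pi_\pi=F_r$ whenever $\pi P=P$. These permutations act transitively on $\{1,\ldots,N\}$, because all batches have the same size. The left hand side below is therefore independent of $m$, whence
$$
\sum_\mu\big(\|F_rD_{\xi_m^\mu}\|_*+|F_rD_{\xi_m^\mu}|_1\big)\le\frac{|F_r|_2}N\le\frac{CK_B}N\,.
$$
The nonzero entries of $c^P-c^{P'}$ lie in the rows and columns $n,n'$, so that their absolute values add up to at most $8$. By \eqref{V1}, $|F_r\cV[c^P-c^{P'}]|_1\le CK_B/N$, and we conclude with Lemma \ref{L-Prop}.
\end{proof}

\subsection{Estimating the bias}

Let $P$ be a uniformly distributed partition. A telescoping sum and Duhamel's formula give
\be\lb{Telesc}
\begin{aligned}
B(\bE\wR(t)-R(t))&=\sum_{j=1}^JB_j(\cG_j-\bar\cU(\tau_j))R(t_{j-1})\\
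&=\sum_{j=1}^J\int_0^{\tau_j}\bE\big(B_j\cU_P(r)\cV[c^P-\bar c]\big)R(t_j-r)dr\,.
\end{aligned}
\ee
Fix $j$ and $r$, and write $F_P:=B_j\cU_P(r)$. Let $n,n'$ be different from $m$, with $(n\,n')$ the identity if $n=n'$. The partition $(n\,n')P$ has the same law as $P$, and $c^{(n\,n')P}_{mn}=c^P_{mn'}$. Hence
$$
\bE(c^P_{mn}F_P)=\bE(c^P_{mn'}F_{(n\,n')P})\,.
$$
Averaging over the $N-1$ values of $n'$, and using $\sum_{n'}c^P_{mn'}=1$, we get
$$
\bE\big((c^P_{mn}-\bar c_{mn})F_P\big)=\frac1{N-1}\bE\sum_{n'\ne m}c^P_{mn'}\big(F_{(n\,n')P}-F_P\big)\,.
$$
Insert this identity in \eqref{DivForm}, use \eqref{MObs}, and bound $c^P_{mn'}$ by $\frac1{p-1}$:
$$
\big\|\bE\big(F_P\cV[c^P-\bar c]\big)\big\|_*\le\frac{[V]_{l+1}}{(N-1)(p-1)}\sum_{n\ne n'}\bE\sum_{m,\mu}\big\|(F_{(n\,n')P}-F_P)D_{\xi_m^\mu}\big\|_*\,.
$$
By Lemma \ref{L-Swap}, the inner sum is at most $CK_Br/N$. There are $N(N-1)$ pairs $(n,n')$, so that the right hand side is at most $CK_Br/p$. Since $\|R(t_j-r)\|_{\bZ,l}\le C$, inequality \eqref{Bias} follows from \eqref{Telesc} and \eqref{SumTau}.

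\subsection{Fluctuations of a general observable}

This step gives a fluctuation bound of order $1/2$, without any symmetry. We begin with a single time step.

\begin{Lem}\lb{L-OneStep}
Let $G$ be an observable, $S\in\cS$, $0\le\tau\le T$, and let $P$ be a uniformly distributed partition. Then
$$
\|G(\cU_P(\tau)-\bE\,\cU_P(\tau))S\|_{L^q(\bP)}\le C\g\tau|G|_1\|S\|_{\bZ,l}\,.
$$
\end{Lem}

\begin{proof}
Set $e:=c^P-\bar c$, $G_r:=G\cU_P(r)$ and $S_r:=\bar\cU(\tau-r)S$. Note that $S_r$ is deterministic. Centering at most doubles an $L^q$ norm, so that it is enough to estimate
\be\lb{OneStep}
G(\cU_P(\tau)-\bar\cU(\tau))S=\int_0^\tau G_r\cV[e]S_rdr\,.
\ee
For $l\ge1$, the result follows from \eqref{V0} and Lemma \ref{L-Prop}.

Assume that $l=0$. For $\om\in\bR^d$, let $f_m(X):=\sum_ne_{mn}e^{-i\om\cdot x_n}$. Since $e$ is symmetric and $V$ is even, $\cV[e]$ multiplies kernels by
$$
-\frac i{2\hb}\int_{\bR^d}\sum_m(e^{i\om\cdot x_m}-e^{i\om\cdot y_m})(f_m(X)+f_m(Y))\hat V(d\om)\,;
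$$
indeed the cross terms $\sum_{m,n}e_{mn}(V(x_m-y_n)-V(y_m-x_n))$ add up to zero. As in \eqref{Chain}, the multiplication by $-\frac i\hb(e^{i\om\cdot x_m}-e^{i\om\cdot y_m})$ is $i\om\cdot D_{\xi_m}$ composed with a contraction for the trace norm. Hence
\be\lb{Flux}
|G_r\cV[e]S_r|\le\int_{\bR^d}|\om|\sum_m\de_m(G_r)\phi_m\,|\hat V|(d\om)\,,
\ee
with the notation
$$
\de_m(F):=\sum_\mu\big(\|FD_{x_m^\mu}\|_*+\|FD_{\xi_m^\mu}\|_*\big)\,,\qquad\phi_m:=\|f_mS_r+S_rf_m\|_1\,.
$$

The weights $\de_m(G_r)$ depend on $P$, and we replace them with deterministic ones. By \eqref{DuhF}, \eqref{CommD} and \eqref{MObs}, the vector $\de=(\de_m)_m$ satisfies, componentwise,
$$
\de(G_r)\le\de(G)+C\int_0^r(I+c^P)\de(G_s)ds\,,\qquad\text{so that }\de(G_r)\le e^{Cr(I+c^P)}\de(G)\,.
$$
As $(c^P)^2=\frac1{p-1}I+\frac{p-2}{p-1}c^P$, each power of $c^P$ is a convex combination of $I$ and $c^P$. Thus $\de(G_r)\le C(I+c^P)\de(G)$. Besides, $|f_m-f_n|\le\frac4{p-1}$ when $m,n$ are in the same batch, so that $\phi_m\le\phi_n+\frac8{p-1}\|S\|_1$ in that case. Therefore
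\be\lb{DetW}
\sum_m\de_m(G_r)\phi_m\le C\sum_n\de_n(G)\Big(\phi_n+\frac{\|S\|_1}p\Big)\,.
\ee

For fixed $X$, the number $f_n(X)$ is the centered mean of a sample of size $p-1$ drawn without replacement from $N-1$ complex numbers of modulus one. By Hoeffding's inequality \cite[Theorems 2 and 4]{Hoeffding}, its real and imaginary parts each exceed $u$ in absolute value with probability at most $2e^{-(p-1)u^2/2}$. Hence $\|f_n(X)\|_{L^q(\bP)}\le C\sqrt{q/p}$, uniformly in $X$ and $\om$. Since $q\ge2$, Minkowski's inequality gives
$$
\big(\bE\|f_n\psi\|^q_{\fH_N}\big)^{1/q}\le C\sqrt{q/p}\,\|\psi\|_{\fH_N}\qquad\text{for all }\psi\in\fH_N\,,
$$
and the same holds for $\overline{f_n}$. The singular value decomposition of $S_r$ then shows that $\|\phi_n\|_{L^q(\bP)}\le C\sqrt{q/p}\,\|S\|_1$. The lemma follows from \eqref{OneStep}--\eqref{DetW}, since $\sum_n\de_n(G)=|G|_1$.
\end{proof}

Real martingale differences satisfy $\|\sum_iY_i\|_{L^q(\bP)}^2\le(q-1)\sum_i\|Y_i\|_{L^q(\bP)}^2$ for $q\ge2$: see \cite[Theorem 2.1]{Rio}. For complex ones, this implies
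\be\lb{Mart}
\Big\|\sum_iY_i\Big\|_{L^q(\bP)}\le2\sqrt q\,\Big(\sum_i\|Y_i\|^2_{L^q(\bP)}\Big)^{1/2}\,.
\ee
For each deterministic observable $G$ and each $j\le J$,
$$
G(\wR(t_j)-\bE\wR(t_j))=\sum_{i=1}^jG\cG_j\cdots\cG_{i+1}\big(\cU_{P_i}(\tau_i)-\cG_i\big)\wR(t_{i-1})
$$
is a sum of martingale differences. By Lemma \ref{L-Prop}, $|G\cG_j\cdots\cG_{i+1}|_1\le C|G|_1$, and $\|\wR(t_{i-1})\|_{\bZ,l}\le C$ for every run. Apply Lemma \ref{L-OneStep} to the $i$th term, conditionally on $P_1,\ldots,P_{i-1}$. With \eqref{Mart} and \eqref{SumTau}, this gives
\be\lb{Half}
\|G(\wR(t_j)-\bE\wR(t_j))\|_{L^q(\bP)}\le C\g\sqrt{q\Dt}\,|G|_1\,.
\ee

\subsection{Using the symmetry of the initial data}\lb{SS-Sym}

Assume now that $R^{in}$ is symmetric. Let $P,P'$ be deterministic partitions differing by a transposition, and set
$$
G:=B_j\cU_P(\tau_j)-B_j\cU_{P'}(\tau_j)\,.
$$
By \eqref{Equiv} and the symmetry of $B_j$, \emph{the observable $G$ vanishes on all symmetric operators}. The operator $\wR(t_{j-1})$ need not be symmetric, but its expectation is. Hence
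$$
G\wR(t_{j-1})=G\big(\wR(t_{j-1})-\bE\wR(t_{j-1})\big)\,,
$$
and \eqref{Half} together with Lemma \ref{L-Swap} implies that
\be\lb{Key}
\big\|B_j\big(\cU_P(\tau_j)-\cU_{P'}(\tau_j)\big)\wR(t_{j-1})\big\|_{L^q(\bP)}\le b_j:=CK_B\g\sqrt{q\Dt}\,\frac{\tau_j}N\,.
\ee

For $1\le j\le J$ and $0\le i\le N$, let $\cF_{j,i}$ be the $\si$-algebra generated by $\si_1,\ldots,\si_{j-1}$ and $\si_j(1),\ldots,\si_j(i)$. In lexicographic order these form a filtration, with $\cF_{j,N}=\cF_{j+1,0}$. Thus $B(\wR(t)-\bE\wR(t))$ is the sum of the martingale differences
$$
Y_{j,i}:=\bE(B\wR(t)|\cF_{j,i})-\bE(B\wR(t)|\cF_{j,i-1})\,,\qquad1\le j\le J\,,\ 1\le i\le N\,.
$$
One has $\bE(B\wR(t)|\cF_{j,N})=h_j(\si_j)$, where $h_j(\si):=B_j\cU_{\si P_0}(\tau_j)\wR(t_{j-1})$. Let $k$ be uniform in $\{i,\ldots,N\}$ and independent of the permutations. Conditionally on $\cF_{j,i}$, the permutation $\si_j\circ(i\,k)$ is uniform among those which agree with $\si_j$ on $\{1,\ldots,i-1\}$. Therefore
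$$
Y_{j,i}=\frac1{N-i+1}\sum_{k=i}^N\bE\big(h_j(\si_j)-h_j(\si_j\circ(i\,k))\,\big|\,\cF_{j,i}\big)\,.
$$
The partitions $\si_jP_0$ and $(\si_j\circ(i\,k))P_0$ differ by the exchange of $\si_j(i)$ and $\si_j(k)$, and they are independent of $\wR(t_{j-1})$. Applying \eqref{Key} conditionally on $\si_j$ shows that
$$
\|h_j(\si_j)-h_j(\si_j\circ(i\,k))\|_{L^q(\bP)}\le b_j\,.
$$
By Jensen's inequality, $\|Y_{j,i}\|_{L^q(\bP)}\le b_j$. A second use of \eqref{Mart} and \eqref{SumTau} yields
$$
\|B(\wR(t)-\bE\wR(t))\|_{L^q(\bP)}\le2\sqrt q\,\Big(N\sum_{j=1}^Jb_j^2\Big)^{1/2}\le CK_B\frac{\g q\Dt}{\sqrt N}\,.
$$
This is \eqref{Fluct}, and Proposition \ref{P-Core} is proved.

\subsection{Specializing the observable}

Constants now depend on $V$ as stated in the theorems. Let $F$ be a one-particle observable, and consider the symmetric observable $BS:=F(S_{:1})$. Taking the marginal of the $m$th particle commutes with $D_a$ and $Q_a$ if $a$ is a variable of that particle, and annihilates $D_aS$ otherwise. Since $S_{:1}$ is the mean of the $N$ marginals, it follows that
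\be\lb{OneBody}
\|B\|_*\le\|F\|_*\,,\qquad|B|_1\le|B|_2\le|F|_2\,,
\ee
where the norms of $F$ are those corresponding to $N=1$.

\begin{proof}[Proof of Theorem \ref{T-Main}]
Take $l=0$ and $F(S):=\Tr(SA)$. Since $\Tr((D_aS)A)=-\Tr(SD_aA)$, one has $|B|_2\le|A|_\hb\le1$. If $\a=1$, then $K_B\le C$. In that case (i) and (iii) are \eqref{Bias} and \eqref{Fluct}, and (ii) follows because $\sqrt{pN}\ge p$.

For $\a<1$, let $\Omega:=(\Dt/p)^{-1/2}$. Write $V=V^\flat+V^\sharp$, where $V^\flat$ is obtained by restricting $\hat V$ to $\{1+|\om|\le\Omega\}$. Then
$$
[V^\flat]_2\le[V]_2\,,\qquad[V^\flat]_3\le\Omega^{1-\a}[V]_{2+\a}\,,\qquad[V^\sharp]_1\le\Omega^{-1-\a}[V]_{2+\a}\,.
$$
For any schedule, let $\cU^\flat$ be the propagator with potential $V^\flat$, and let $\cV^\sharp$ be the interaction term with potential $V^\sharp$. By \eqref{V0} and Lemma \ref{L-Prop},
$$
|B(\cU(t,0)-\cU^\flat(t,0))R^{in}|\le\int_0^t\|B\cU(t,s)\cV^\sharp[c(s)]\|_*ds\le C\Omega^{-1-\a}\,.
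$$
We may therefore replace $V$ with $V^\flat$ in both dynamics, at the cost $C(\Dt/p)^{(1+\a)/2}$. If $\Omega<1$, then $V^\flat=0$ and the two dynamics coincide. Otherwise, apply Proposition \ref{P-Core} to $V^\flat$. Its constant $C$ involves only $[V]_2$, and $K_B\le C\Omega^{1-\a}$. Since $\Omega^{1-\a}\Dt/p=(\Dt/p)^{(1+\a)/2}$, this proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Trace}]
(i) Take $\bZ=\bD$ and $l=2$. Let $A$ be an operator on $\fH_k$ with $\|A\|\le1$, and set $B^0S:=\Tr(S(A\otimes I))$. The observables $B^0D_a$ and $B^0D_aD_b$ vanish unless their indices are variables of the first $k$ particles, and they have norm $\|\cdot\|_*$ at most $1$ by \eqref{DefNorm}. Hence $|B^0|_2\le2dk+4d^2k^2$. The same bound holds for $BS:=\Tr(S_{:k}A)$, which is the mean of the $B^0\Pi_\pi$. It remains to take the supremum over $A$ in \eqref{Bias}.

For the other two statements, set
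$$
\rho:=\wR_{:1}(t)-R_{:1}(t)\,,\qquad\eta:=\Dt\Big(\frac1p+\frac q{\sqrt N}\Big)\|R^{in}\|_{\bZ,l}\,.
$$
For $l\ge1$, Proposition \ref{P-Core} and \eqref{OneBody} give
\be\lb{FixedTest}
\|F(\rho)\|_{L^q(\bP)}\le C\eta|F|_2
\ee
for every one-particle observable $F$, with $C$ depending on $[V]_{l+3}$. We write $z=(x,\xi)$, $\zeta=(\zeta_x,\zeta_\xi)\in\bR^{2d}$ and $\la\zeta\ra:=(1+|\zeta|^2)^{1/2}$. Let
$$
E_\zeta(S):=\int_{\bR^{2d}}e^{i\zeta\cdot z}W_\hb[S](z)dz\,.
$$
Since $\Op[e^{i\zeta\cdot z}]$ is unitary, $|E_\zeta(S)|\le\|S\|_1$. Moreover $E_\zeta D_a=-i\zeta_aE_\zeta$.

(ii) Take $\bZ=\bD\cup\bQ$ and $l=3d+3$. The last two facts imply that $|E_\zeta(S)|\le C\la\zeta\ra^{-d-1}\|S\|_{\bD,d+1}$. If $w$ is a product of at most $2d$ one-particle maps $D_a$ or $Q_a$, then $|E_\zeta w|_2\le C\la\zeta\ra^{-d-1}$, because $(d+1)+2d+2=l$. This bound is square integrable on $\bR^{2d}$. By \eqref{FixedTest}, Plancherel's theorem and Minkowski's inequality,
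\be\lb{L2}
\big(\bE\|W_\hb[w\rho]\|^q_{L^2(\bR^{2d})}\big)^{1/q}\le C\Big(\int_{\bR^{2d}}\|E_\zeta(w\rho)\|^2_{L^q(\bP)}d\zeta\Big)^{1/2}\le C\eta\,.
\ee
Let $g(x):=\prod_{\mu=1}^d(1+ix^\mu)$. One has
$$
\|g(\xi)^{-1}g(x)^{-1}\|_2=\pi^d(2\pi\hb)^{-d/2}\,,\qquad\|S\|_2=(2\pi\hb)^{d/2}\|W_\hb[S]\|_{L^2(\bR^{2d})}\,.
$$
The powers of $\hb$ cancel in the Cauchy--Schwarz inequality:
$$
\|\rho\|_1\le\|g(\xi)^{-1}g(x)^{-1}\|_2\|g(x)g(\xi)\rho\|_2=\pi^d\|W_\hb[g(x)g(\xi)\rho]\|_{L^2(\bR^{2d})}\,.
$$
Finally, $x^\mu S=(Q_{x^\mu}+\frac{i\hb}2D_{\xi^\mu})S$ and $\xi^\mu S=(Q_{\xi^\mu}-\frac{i\hb}2D_{x^\mu})S$. Hence $g(x)g(\xi)\rho$ is a sum of at most $3^{2d}$ terms $w\rho$ as above, with coefficients of modulus at most $1$, and \eqref{L2} proves (ii).

(iii) Take $\bZ=\bQ$ and $l=d+2$. For a multi-index $\b$ with $|\b|\le d+2$, let $Q^\b$ be the map which multiplies Wigner functions by $z^\b$. Integration by parts shows that $|E_\zeta Q^\b|_2\le C\la\zeta\ra^2$.

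Set $M:=[d/2]+3$ and $\varpi(\zeta):=\la\zeta_x\ra^M\la\zeta_\xi\ra^M$. Each test function $\varphi$ for $|||\cdot|||_{-M}$ can be written as
$$
\varphi=\varphi(0)+\sum_{|\b|\le d+2}z^\b\varphi_\b\,,\qquad\varphi_\b:=\frac{(\varphi-\varphi(0))z^\b}{\sum_{|\b'|\le d+2}z^{2\b'}}\,.
$$
The derivatives of $\varphi_\b$ of order at most $M$ in $x$ and at most $M$ in $\xi$ are bounded by $C\la z\ra^{-d-1}$. Hence the product of $\varpi$ with the Fourier transform of $\varphi_\b$ has $L^2$ norm at most $C$. The constant $\varphi(0)$ does not contribute, since $\Tr\rho=0$. Thus
$$
|||W_\hb[\rho]|||_{-M}\le C\sum_{|\b|\le d+2}\Big(\int_{\bR^{2d}}|E_\zeta(Q^\b\rho)|^2\varpi(\zeta)^{-2}d\zeta\Big)^{1/2}\,.
$$
Since $2M-4>d$, the function $\la\zeta\ra^4\varpi(\zeta)^{-2}$ is integrable. We conclude by \eqref{FixedTest} and Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{T-Sharp}}

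We use an equilibrium in which the pair forces do not vanish, but balance each other. The random batches displace the particles by an amount of order $\sqrt{\Dt/p}$, and a perturbation of $V$ at that scale turns these displacements into a mean force. Set
$$
\kappa:=\frac1{p-1}-\frac1{N-1}\,,\qquad\eps:=\sqrt{\kappa\Dt}\,.
$$
Since $2\le p\le N/2$, one has $N\ge4$ and $\kappa\ge\frac1{2p}$. We assume that $\eps\le1$.

\subsection{An equilibrium with three clusters}

Let $N_1:=[N/3]$, $N_0:=N-2N_1$ and $\lambda:=N_1/N_0\le1$. Split the labels into sets $I_-,I_0,I_+$ of sizes $N_1,N_0,N_1$. Place the corresponding particles at rest at $-\bfe$, $0$ and $\bfe$, where $\bfe$ is the first basis vector of $\bR^d$.

Fix a real function $\chi\in C_c^\infty(\{|x|<\frac12\})$ equal to $1$ for $|x|\le\frac14$. For $\eta\in[0,1]$, set $V(x):=h(x)+h(-x)$, where
$$
h(x):=\lambda x^1\chi(x-\bfe)+\Big(-x^1+\eta\eps^{1+\a}\Big(x^1-\eps\sin\frac{x^1-2}\eps\Big)\Big)\chi(x-2\bfe)\,.
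$$
The sine shifts frequencies by $1/\eps$ and carries the factor $\eps^{2+\a}$. Hence $[V]_{2+\a}\le C_0$, with $C_0$ depending only on $\chi$.

Consider the classical dynamics of \eqref{Ham} for any schedule. As long as each particle is within $\frac18$ of its starting point, the pair forces are parallel to $\bfe$ and of size at most $1$. The displacements are therefore of the form $y_m(s)\bfe$, with $|y_m|\le\frac18$ and $|\dot y_m|\le\frac12$ for $0\le s\le\frac12$. They satisfy
\be\lb{Newton}
\ddot y_m=\Gamma_m+\varrho_m\,,\qquad\Gamma_m(s):=\sum_nc_{mn}(s)F_{mn}\,,\qquad|\varrho_m|\le2\eta\eps^{1+\a}\,.
\ee
Here $F$ is the antisymmetric matrix equal to $1$ on $I_+\times I_-$, to $-\lambda$ on $I_+\times I_0$ and $I_0\times I_-$, and to $0$ within each cluster. For $m\in I_+$,
\be\lb{Rectif}
\varrho_m(s)=-\eta\eps^{1+\a}\sum_{n\in I_-}c_{mn}(s)\Big(1-\cos\frac{y_m(s)-y_n(s)}\eps\Big)\,.
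\ee
The rows of $F$ sum to zero. Thus the particles stay at rest for the schedule $\bar c$, and $\bE\Gamma_m=0$ for the RBM. From now on, $y_m$ refers to the RBM.

\subsection{Variance of the random forces}

Let $e:=c^P-\bar c$ with $P$ uniform. Then $\sum_ne_{mn}=0$ and $\sum_ne_{mn}^2=\kappa$. These identities and the invariance of the law of $P$ under relabeling give
$$
\bE e_{12}^2=v:=\frac\kappa{N-1}\,,\qquad-\bE e_{12}e_{13}=u:=\frac v{N-2}\,,\qquad\bE e_{12}e_{34}=w:=\frac{2u}{N-3}\,.
$$
Since the rows of $F$ sum to zero, we find that, for $m\ne n$,
\begin{gather*}
\bE\Gamma_m^2=(u+v)\sum_jF_{mj}^2>0\,,\\
\bE\Gamma_m\Gamma_n=-(v+2u+w)F_{mn}^2-(u+w)\sum_jF_{mj}F_{nj}\,.
\end{gather*}
(The first formula is a case of Lemma 3.1 in \cite{JLL1}.) For $m\in I_+$ and $n\in I_-$,
$$
\sum_jF_{mj}^2=\sum_jF_{nj}^2=N_1+\lambda^2N_0\,,\qquad\sum_jF_{mj}F_{nj}=-\lambda^2N_0\,.
$$
As $w\le v$, it follows that
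\be\lb{Var}
\bE(\Gamma_m-\Gamma_n)^2\ge2(u+v)N_1=\frac{2\kappa N_1}{N-2}\ge\frac23\kappa\,.
\ee

\subsection{Passing to the classical limit}

Let $R^0_\hb$ be the projection on the tensor product of Gaussian coherent states centered at the above configuration, and let $R^s_\hb:=\frac1{N!}\sum_\pi\Pi_\pi R_\hb^0$. The Wigner function of $R^0_\hb$ is a Gaussian probability density which concentrates at that configuration as $\hb\to0$.

We use Egorov's theorem in the following form \cite{BR}. If the potential in a Schr\"odinger operator $\cH$ and a symbol $b$ are smooth and bounded with all their derivatives, and if $\Phi_t$ is the classical flow, then $b\circ\Phi_t$ has the same property as $b$, and
$$
\|e^{it\cH/\hb}\Op[b]e^{-it\cH/\hb}-\Op[b\circ\Phi_t]\|\to0\qquad\text{as }\hb\to0\,.
$$
Apply this on each time step, with $N$, $\Dt$ and $V$ fixed. For each of the finitely many runs, the mean value of $\Op[b]$ in the state issued from $R^0_\hb$ converges to the value of $b$ on the classical trajectory. The same holds for the exact dynamics. By \eqref{Equiv}, the initial states $R_\hb^0$ and $R_\hb^s$ give the same $\bE\rho$.

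Choose $\varphi\in C_c^\infty(\bR^{2d})$ such that $\varphi(x,\xi)=\xi^1$ for $|x-\bfe|\le\frac18$ and $|\xi|\le\frac12$, while $\varphi(x,\xi)=0$ for $|x-\bfe|\ge\frac12$. For the initial state $R_\hb^0$ and for each run,
\be\lb{ClassLim}
\lim_{\hb\to0}\Tr(\rho\Op[\varphi])=\frac1N\sum_{m\in I_+}\dot y_m(\tfrac12)\,.
\ee

\subsection{The lower bounds}

(i) Take $R^{in}_\hb=R^s_\hb$. By \eqref{Newton}, \eqref{Rectif} and \eqref{ClassLim}, the limit in (i) is equal to
\be\lb{Lower}
\frac{\eta\eps^{1+\a}}N\sum_{m\in I_+}\sum_{n\in I_-}\int_0^{1/2}\bE\Big(c_{mn}(s)\Big(1-\cos\frac{y_m(s)-y_n(s)}\eps\Big)\Big)ds\,.
\ee
Fix $m\in I_+$, $n\in I_-$ and $s\in(0,\frac12]$, and set
$$
Y:=\frac1\eps\int_0^{[s/\Dt]\Dt}(s-r)(\Gamma_m(r)-\Gamma_n(r))dr\,.
$$
This random variable is independent of $c(s)$. By \eqref{Newton},
$$
\Big|\frac{y_m(s)-y_n(s)}\eps-Y\Big|\le\frac{\Dt^2}\eps+\frac\eta2\,.
$$
The expectation in \eqref{Lower} is therefore at least
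$$
\frac1{N-1}\Big(\bE(1-\cos Y)-\frac{\Dt^2}\eps-\frac\eta2\Big)\,.
$$
Now $Y$ is a sum of independent centered variables bounded by $\Dt/\eps$, which tends to $0$ with $\Dt$. Its variance tends to $\frac{s^3}{3\kappa}\bE(\Gamma_m-\Gamma_n)^2$, which is at least $\frac29s^3$ by \eqref{Var}. Lindeberg's central limit theorem gives
$$
\lim_{\Dt\to0}\bE(1-\cos Y)\ge1-e^{-s^3/9}\,.
$$
Let $b_0:=\int_0^{1/2}(1-e^{-s^3/9})ds$, and choose $\eta:=2b_0<1$. By dominated convergence, each integral in \eqref{Lower} is at least $\frac{b_0}{4(N-1)}$ for small $\Dt$. Since $N_1\ge N/5$, the quantity \eqref{Lower} is then at least $\frac1{50}b_0^2\eps^{1+\a}$. This proves (i), because $\eps^2\ge\Dt/(2p)$.

(ii) Take $N=4$, $p=2$, $\eta=0$ and $R^{in}_\hb=R^0_\hb$. Then $V$ does not depend on $\Dt$, the set $I_+$ has a single element $m$, and $\bE\Gamma_m^2=\frac12$. The right hand side of \eqref{ClassLim} is $\frac14\int_0^{1/2}\Gamma_m(s)ds$. Its second moment is $\frac1{32}\sum_j\tau_j^2$, which is at least $\Dt/128$ for $\Dt\le\frac14$.

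(iii) Keep the same $V$, and take $R^{in}_\hb=R^s_\hb$. For fixed $\Dt$, the velocities $\dot y_m(\frac12)$ take finitely many values. Choose a smooth function $g:\bR\to[-1,1]$ with $g(0)=-1$, equal to $1$ outside a neighborhood of $0$ containing none of the nonzero values. Testing against the operator $g(\xi^1)$, of norm at most $1$, gives
$$
\liminf_{\hb\to0}\|\bE\rho\|_1\ge\frac2N\sum_{m=1}^N\bP\big(\dot y_m(\tfrac12)\ne0\big)\,.
$$
Since $\bE\Gamma_m^2>0$ for every $m$, each $\dot y_m(\frac12)/\sqrt{\Dt}$ converges in law to a nondegenerate Gaussian. The right hand side therefore tends to $2$ as $\Dt\to0$. As $\|\bE\rho\|_1\le2$, the proof is complete.\qed

\section{Remarks on the Theorems and their Hypotheses}

\subsection{On the regularity of the potential}\lb{SS-Correction}

Theorem 2.1 in the arXiv version of \cite{GJP} asserts a bound of order $\Dt$ whose constant depends on $V$ only through quantities controlled by $[V]_2$. (We have not examined the statement in the journal version.) Theorem \ref{T-Sharp} (i), with $\a=0$ and $p=2$, shows that no such bound can hold. Under that hypothesis, the optimal uniform rate is $\sqrt{\Dt}$, and it is given by Theorem \ref{T-Main}.

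The discrepancy comes from section 3.5 of that preprint. There, the commutator of $-i\hb\d_{x_n^\nu}$ with $\d_\mu V(x_m-x_{\widetilde m})$, where $\widetilde m$ is the partner of $m$, is taken to be zero. For $n=m$, it is equal to $-i\hb\d_\nu\d_\mu V(x_m-x_{\widetilde m})$. This term is the last one in \eqref{Sum1}, and it requires a third derivative of $V$. With $[V]_3<\infty$, the conclusion of \cite{GJP} holds up to the value of the constant, by Theorem \ref{T-Main} (i).

\subsection{On the initial data}\lb{SS-Data}

Let $f$ be a probability density in the Schwartz class of $\bR^{2d}$, and let $G$ be the projection on the Gaussian coherent state at the origin. Denote by $f*S$ the integral against $f$ of the phase space translates of $S$. Then $\rho^{in}:=f*G$ is the T\"oplitz density operator associated with $f$. One has $\|f*S\|_1\le\|f\|_{L^1}\|S\|_1$, and
$$
D_a(f*S)=(\d_af)*S\,,\qquad Q_a(f*S)=(z_af)*S+f*(Q_aS)\,.
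$$
By scaling, $\|Q^\b G\|_1=C_\b\hb^{|\b|/2}$. Hence $\|\rho^{in}\|_{\bD\cup\bQ,l}$ is bounded uniformly in $\hb$. A product of at most $l$ maps $D_a$, $Q_a$ involves at most $l$ particles, so that
$$
\|(\rho^{in})^{\otimes N}\|_{\bD\cup\bQ,l}\le\|\rho^{in}\|_{\bD\cup\bQ,l}^l\,.
$$
For such data, Theorem \ref{T-Trace} (ii) gives $\bE\|\wR_{:1}(t)-R_{:1}(t)\|_1\le C\Dt$, with $C$ independent of $N$, $p$ and $\hb$.

Theorem \ref{T-Trace} (i) also applies without semiclassical regularity. Suppose that $\|a\sqrt{R^{in}}\|_2$ and $\|ab\sqrt{R^{in}}\|_2$ are bounded by a fixed constant for all $a,b\in I_N$. Expanding the commutators gives $\|R^{in}\|_{\bD,2}=O(\hb^{-2})$. The bias is then $O(\Dt/(p\hb^2))$ in trace norm, uniformly in $N$. This may be compared with the bound $O(N^2\Dt/\hb^2)$ obtained for bounded potentials in section 4.2 of \cite{GJP}.

Finally, an estimate in norm for a single run holds with no moment assumption at all. The operator $A=\Op[e^{i\zeta\cdot z}]$ satisfies $|A|_\hb\le C\la\zeta\ra^2$. Integrating Theorem \ref{T-Main} (ii) in $\zeta$ as in \eqref{L2} shows that, for every symmetric density operator $R^{in}$ and every $s>d+2$,
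$$
\Big(\bE\|W_\hb[\wR_{:1}(t)]-W_\hb[R_{:1}(t)]\|^q_{H^{-s}(\bR^{2d})}\Big)^{1/q}\le C_sq^{3/2}\Big(\frac{\Dt}p\Big)^{\frac{1+\a}2}\,.
$$

\section{Conclusion and Perspectives}

For identical quantum particles and a potential with $[V]_3<\infty$, one run of the random batch method approximates smooth one-particle observables with the optimal error $O(\Dt/p)$, uniformly in $N$ and $\hb$. Averaging over several runs does not improve this order. For smoother potentials and regular mixed states, first order convergence holds in trace norm, with the same uniformity.

Several points remain open. In Theorem \ref{T-Trace} (ii)--(iii), we obtain the full factor $1/p$ only for $p\le\sqrt N$. We have not tried to minimize the number of derivatives in that theorem, nor the power of $k$, and we do not claim that the dependence on $N$ in Theorem \ref{T-Main} (iii) is optimal. All constants grow with $T$. Lastly, our argument relies on Fourier moments of $V$, and does not cover singular interactions such as the Coulomb potential.

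\end{document}
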